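# A Fast Algorithm for Decomposing Circle-Valued Persistence and Modules over String Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A zigzag module splits into intervals, which can be found in matrix multiplication time. If the zigzag closes up, or passes through the same space repeatedly, the summands become *strings* and *bands*. This happens for the persistence of circle-valued maps, for matrix pencils, and in general for modules over string algebras. To our knowledge, no subcubic algorithm was known that constructs these decompositions. We give a deterministic algorithm that splits any $n$-dimensional module over any string algebra into strings and bands, with explicit bases, in $O(n^\omega\log n)$ field operations. The exponent is optimal. The same bound holds for the barcode and monodromy of a circle-valued map on a complex of fixed dimension with $n$ simplices. The recovery of the bases resembles the wires and bundles that Dey, Hou, and Morozov introduced for zigzag representatives.

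## 1 Introduction

Barcodes owe much of their use in topological data analysis to fast algorithms. For an input of size $n$, ordinary and zigzag barcodes both take $O(n^\omega)$ time [1, 2]. Here $\omega>2$ is any exponent for which $n\times n$ matrices can be multiplied in $O(n^\omega)$ field operations. Both computations decompose a sequence of vector spaces arranged along a line.

In this paper, the line is allowed to return to itself. Burghelea and Dey [3] showed that a map to the circle yields a cyclic zigzag. Its summands are bars, which may wind many times, and Jordan cells, which record monodromy. Cyclic zigzags are modules over *string algebras* [4]. So are matrix pencils, pairs of operators with $AB=BA=0$ [5], and the modules behind Conley–Morse barcodes [6]. All of them split into strings and bands, as do knot Floer complexes modulo $UV$ [7, 8]. We ask whether this splitting is as cheap as an ordinary barcode.

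Existing methods do not show this. The algorithm of [3] first computes the homology of all $m$ critical fibers and the maps between them. This takes $O(mn^\omega)$ time, where $m$ can be of order $n$, and the bars are then shortened one unit at a time. For pencils, the staircase algorithm is cubic [9]. Polynomial matrix methods [10, 11] find the invariants of a pencil in nearly $n^\omega$ time, but we know of no such bound for the bases. For general string algebras, one can go through the endomorphism algebra [12], which is defined by a linear system with up to $n^2$ unknowns. One can also follow the classification proofs [5, 13, 14], which lengthen the strings one letter at a time and may need order $n$ rounds of elimination.

There are two obstacles. Adding one string to another changes vectors along their whole overlap, including the parts that were already processed. Moreover, a string may revisit a space, so there is no left-to-right order in which to work. Dey, Hou, and Morozov [15] met the first obstacle for zigzag representatives. They freeze certain cycles, called *wires*, and keep only combinations of wires, called *bundles*. A representative is recovered at the end from partial sums of its bundle. We borrow their terms for a similar, two-ended construction that needs no processing order, and obtain the following over every field:

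- A module over a string algebra, of total dimension $n$ and with spaces of dimension at most $D$, is decomposed in $O(nD^{\omega-1}\log 2D)$ time (Theorem 7).
- The barcode and monodromy of a circle-valued map are computed in $O(n^\omega\log n)$ time (Theorem 9).
- A knot Floer complex of rank $n$ modulo $UV$ is decomposed in $O(n^\omega\log n)$ time (Theorem 10).

Time counts field operations and operations on indices. We make no claim about numerical stability or coefficient growth.

**Figure 1: an illustrative example.** The figure shows a region $M_1\to M_2\to M_3\leftarrow M_4$ of a larger module.

| | $M_1$ | $M_2$ | $M_3$ | $M_4$ |
|---|---|---|---|---|
| wire $p$ | $p_1$ | | | |
| wire $q$ | $q_1$ | $q_2$ | | |
| wire $r$ | $r_1$ | $r_2$ | $r_3$ | $r_4$ |
| wire $s$ | | | | $s_4$ |
| recovered string | $p_1+q_1+r_1$ | $q_2+r_2$ | $r_3$ | $r_4+s_4$ |

*Figure 1: A string recovered from the bundles $p+q+r$ and $r+s$ at its two ends.*

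- First, we decompose the region once, freeze its summands as wires, and remove it. The rest of the module sees only the ends of the wires, in a certain order. Suppose it later needs a string that enters as $p+q+r$ and leaves as $r+s$. These bundles have the same leading part $r$, and partial sums taken from the two ends fill in the string.
- Second, we use the freedom to remove any region. After splitting the spaces twice, we can always find mutually unlinked spaces that hold a fifth of the total dimension. The problem therefore shrinks geometrically.

Several ingredients come from earlier work. The networks below are representations of *bunches of chains* [13]. The order on words is that of functorial filtrations [5, 14], and for zigzags it corresponds to the birth order of [16]. Truncated wires are instances of the maps between string modules described in [17]. Divide and conquer for linear zigzags appears in [18]. Our choice of regions is modeled on Jeż's recompression of words [19], although here the words are unknown while they are being compressed.

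## 2 Core definitions

All spaces are finite dimensional over a field $\mathbb F$. A *flag* on $V$ is a chain of subspaces from $0$ to $V$. Its *pieces* are the nonzero quotients $P=P^+/P^-$ of consecutive members, ordered from bottom to top. We write $[x]_P$ for the class of $x\in P^+$. A basis is *adapted* to the flag if it contains a basis of every member.

**Definition 1 (Network).** A *network* $\mathcal N$ has finitely many *nodes*. A node $v$ is a space of dimension $n_v$ with two flags, called its *sides*. Some disjoint pairs of distinct pieces are declared *links*, and each link carries an isomorphism between its two pieces. A piece in no link is *free*. A link with both pieces at one node is a *loop*. The *size* of $\mathcal N$ is $\sum_v n_v$ and its *width* is $\max_v n_v$. Zero nodes are discarded.

**Definition 2 (Words and threads).** A *step* is an ordered pair of pieces on opposite sides of one node. A *word* is a nonempty sequence of steps
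$$\gamma=(P_1,Q_1),\dots,(P_\ell,Q_\ell)$$
in which $Q_j$ is linked to $P_{j+1}$ for $j<\ell$. Its reverse is $\bar\gamma=(Q_\ell,P_\ell),\dots,(Q_1,P_1)$.

A *thread* along $\gamma$ is a sequence $x_j\in P_j^+\cap Q_j^+$ such that each link sends $[x_j]_{Q_j}$ to $[x_{j+1}]_{P_{j+1}}$. Its *entry class* is $[x_1]_{P_1}$ and its *exit class* is $[x_\ell]_{Q_\ell}$.

The threads along a word form a vector space. We always have $\gamma\ne\bar\gamma$. Otherwise the middle of $\gamma$ would be a step or a link with two equal pieces.

**Definition 3 (Decomposition).** A *string* is a thread whose pieces $P_1$ and $Q_\ell$ are free.

A *band* consists of $r$ threads along one word in which $Q_\ell$ is linked to $P_1$, together with a *monodromy* $T\in GL_r(\mathbb F)$. Writing $X_j$ for the row of their $j$-th vectors, we require this closing link to send $[X_\ell]_{Q_\ell}$ to $[X_1T]_{P_1}$.

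A *decomposition* is a family of strings and bands such that:

1. for every piece $P$, the classes $[x]_P$ of the vectors whose step involves $P$ form a basis of $P$;
2. no band word is a proper power, and the band words are distinct up to rotation and reversal.

**Remark 1.** Condition 1 holds at a node if and only if the vectors there are independent and each piece $P$ there is involved in the steps of exactly $\dim P$ vectors. The vectors then form a basis adapted to both sides. This follows by counting dimensions along each flag.

A *string algebra* is given by a quiver and an ideal generated by paths, subject to two rules. Each vertex has at most two incoming and two outgoing arrows. Each arrow has a nonzero composition with at most one arrow after it and at most one arrow before it. A module $M$ assigns spaces to vertices and linear maps to arrows so that the ideal acts as zero.

A *string module* has a basis arranged along a walk in the quiver. Each arrow of the walk sends one basis vector to its neighbor, and all other actions are zero. A *band module* has tuples of basis vectors arranged in the same way along a closed walk, with an invertible matrix inserted at one arrow.

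**Proposition 1.** *A module $M$ over a string algebra defines a network whose nodes are its spaces $M_v$. Every decomposition of this network splits $M$ into string and band modules.*

*Proof.* Add dummy zero arrows so that a vertex $v$ has two incoming and two outgoing arrows. The nonzero compositions at $v$ form a partial matching between them. Extend it to a perfect matching and take the other perfect matching. This gives two pairs $(\alpha,\beta)$, each with $\alpha$ incoming, $\beta$ outgoing, and $\beta\alpha=0$. Each pair defines a side
$$0\subseteq\operatorname{im}\alpha\subseteq\ker\beta\subseteq M_v .$$
For every arrow $\beta$ leaving $v$, link $M_v/\ker\beta$ to the piece $\operatorname{im}\beta$ at its target, using $\beta$.

In a decomposition, $\beta$ kills all basis vectors except those assigned to $M_v/\ker\beta$. Since $\operatorname{im}\beta$ is a bottom piece, equality of classes in it is equality of vectors. So $\beta$ sends each of the remaining vectors exactly to its neighbor, up to the monodromy at a closing link. ∎

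**Remark 2.** For a finite-dimensional string algebra, string modules are indecomposable, and a band module splits exactly as its monodromy does [4]. The Frobenius form of an $r\times r$ monodromy, with a change of basis, takes $O(r^\omega\log r\log\log r)$ time [20]. What remains is to factor its invariant polynomials, which no decomposition algorithm can avoid.

We now define wires and bundles. Let $S$ be a set of nodes. Let $\mathcal N_S$ be the network formed by these nodes and the links among them. A piece of $S$ that is linked in $\mathcal N$ to a node outside $S$ is a *boundary piece*. It is free in $\mathcal N_S$.

**Definition 4 (Wire).** Fix a decomposition of $\mathcal N_S$. A *wire* $w=(w_1,\dots,w_\ell)$ is one of its strings, read in either direction. Its word is $\gamma(w)$, and the reversed wire is $\bar w$.

**Definition 5 (Total order on words).** Let $\gamma\neq\gamma'$ be words of wires that start at the same piece. Let $c(\gamma,\gamma')$ be the first index $j$ with $Q_j\ne Q'_j$. We put $\gamma\prec\gamma'$ if $Q_j$ is below $Q'_j$. We also let $c(\gamma,\gamma)$ be the length of $\gamma$.

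The index $j$ exists because wires end at pieces that are free in $\mathcal N_S$. Since $P_j=P_j'$, the pieces $Q_j$ and $Q_j'$ belong to the same flag. Thus $\prec$ is a lexicographic order.

**Definition 6 (Wire bundle).** A *bundle* at a boundary piece $P$ is a formal combination $W=\sum_w\lambda_ww$ of wires that start at $P$. Suppose all its wires satisfy $\gamma(w)\preceq\gamma$, where $\gamma$ has length $\ell$. The terms with $\gamma(w)=\gamma$ form its *leading part*. The bundle *generates* the sequence
$$W^\gamma_j=\sum_{w:\ c(\gamma(w),\gamma)\ge j}\lambda_w\,w_j,\qquad 1\le j\le\ell. \tag{1}$$

The entry classes of the wires starting at $P$ form a basis of $P$. We therefore identify bundles at $P$ with elements of $P$.

**Remark 3.** In [15], a wire is a single cycle, and it contributes to a partial sum according to its starting index. Here a wire contributes for as long as its word agrees with $\gamma$.

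## 3 Strings as wire bundles

We show that once the wires of $S$ are fixed, the nodes in $S$ can be forgotten. The rest of the network needs to know only the order of the wires at each boundary piece, and which ends belong together.

**Definition 7 (Contraction).** The network $\mathcal N/S$ consists of the nodes outside $S$ and the links among them, modified as follows.

For each boundary piece $P$, the subspaces
$$P_{\preceq\gamma}=\operatorname{span}\{w:\gamma(w)\preceq\gamma\}$$
form a flag on $P$. Carry this flag across the link of $P$, and use it to refine the flag of the outside node. The piece that was linked to $P$ is thereby replaced by pieces $\langle\gamma\rangle$. The wires with word $\gamma$ form a basis of $\langle\gamma\rangle$.

If $\gamma$ also ends at a boundary piece, link $\langle\gamma\rangle$ to $\langle\bar\gamma\rangle$ by $w\mapsto\bar w$. Otherwise $\langle\gamma\rangle$ is free.

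**Theorem 2.** *Every decomposition of $\mathcal N/S$ extends to a decomposition of $\mathcal N$. The vectors outside $S$ and the monodromies stay the same. The extension inserts threads generated by bundles, and adds the bands of $\mathcal N_S$ and the wires with no boundary end.*

We first determine what a single bundle generates.

**Proposition 3.** *The sequence $W^\gamma$ is a thread along $\gamma$. Its entry class is $W$, and its exit class is $\sum_{\gamma(w)=\gamma}\lambda_w[w_\ell]_{Q_\ell}$.*

*Proof.* By linearity, let $W$ be one wire $w$. If $\gamma(w)=\gamma$, there is nothing to prove. Otherwise the sequence is $w_1,\dots,w_c,0,\dots,0$, where $c=c(\gamma(w),\gamma)$. The two words agree up to and including $P_c$, so all earlier thread conditions hold. The wire leaves position $c$ through a piece below $Q_c$. Hence $w_c\in Q_c^+$ and $[w_c]_{Q_c}=0$. The remaining conditions therefore hold, and the exit class is zero. ∎

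*Proof of Theorem 2.* **Construction.** Suppose a string or band passes from a vector $x$ to a vector $y$ through a new link from $\langle\gamma\rangle$ to $\langle\bar\gamma\rangle$. At the closing link of a band, $x$ and $y$ are corresponding entries of $X_\ell$ and $X_1T$.

Take the classes of $x$ and $y$ in the unrefined pieces and carry them into $S$. This gives a bundle $W$ with words $\preceq\gamma$ and a bundle $U$ with words $\preceq\bar\gamma$. The condition at the new link says that their leading parts are reverses of each other. Let $U_0$ be $U$ without its leading part, and let $h$ be the length of $\gamma$. Between $x$ and $y$, insert
$$z_j=W^\gamma_j+(U_0)^{\bar\gamma}_{h+1-j},\qquad 1\le j\le h. \tag{2}$$
By Proposition 3, this is a thread along $\gamma$. Its entry class is $W$, because the second term contributes zero there. Its exit class is the reversed leading part of $W$ plus $U_0$, which equals $U$. So the original links join $x$ to $z_1$ and $z_h$ to $y$.

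If a string ends at a new free piece $\langle\gamma\rangle$, define $W$ in the same way and append $z=W^\gamma$. Finally, add the bands of $\mathcal N_S$ and the wires with no boundary end. We now have a family of strings and bands of $\mathcal N$.

**Condition 1.** Outside $S$, the bases are adapted to the refined flags, and hence to the original ones.

Let $\gamma$ start at a boundary piece. The classes used at $\langle\gamma\rangle$ form a basis of it, and multiplying some of them by a monodromy preserves this. So the inserted threads along $\gamma$ are as numerous as the wires with word $\gamma$, and their leading parts form an invertible matrix $\Lambda_\gamma$. Every piece in $S$ is therefore used as often as before. By Remark 1, it remains to prove independence at each node $v\in S$.

Label each wire vector at $v$ by two sequences, one for each side of $v$. Each lists the pieces through which the wire leaves its successive nodes, starting through that side. Compare labels in the product of the two lexicographic orders. A label determines the word of the wire and the position in it, up to reversal.

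Consider the terms of $z_j$ in (2). The leading terms have the label of position $j$ of $\gamma$. Every other term from $W$ has the same backward sequence and a smaller forward sequence. Every term from $U_0$ has the same forward sequence and a smaller backward sequence. Thus the matrix expressing the new vectors at $v$ in the old basis is block triangular. Its diagonal blocks are the matrices $\Lambda_\gamma$, and identities for the unchanged vectors. It is invertible.

**Condition 2.** The word of a band in $\mathcal N/S$ is recovered from the extended word by replacing each maximal passage $\gamma$ through $S$ with the link from $\langle\gamma\rangle$ to $\langle\bar\gamma\rangle$. So extension creates neither proper powers nor coincidences. The bands of $\mathcal N_S$ differ from the extended bands because they stay in $S$. ∎

## 4 Algorithm

We present the algorithm WiredStrings. It contracts the network until nothing is left, and then applies Theorem 2 in reverse order. Call a set $S$ *scattered* if no link joins two different nodes of $S$. Loops are allowed. The algorithm contracts only scattered sets, so each wire lies in a single node.

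### 4.1 Maintenance of flags and bundles

A flag is stored as an ordered basis with breakpoints. A link is stored as a matrix in the induced bases. In dimension $k$, kernels, intersections, echelon forms, and greedy selection of independent vectors take $O(k^\omega)$ time. So does finding a basis adapted to two flags, which is a Bruhat decomposition [21]. Such a basis decomposes a node without links.

**Proposition 4.** *Let $S$ be scattered, and let its wires be given. Building $\mathcal N/S$ and extending a decomposition of it take $O(\sum_v n_v^\omega)$ time.*

*Proof.* Refining the flags and reading off the bundles take a constant number of changes of basis for each side and each link.

Consider a node of $S$ of dimension $k$. Let $k_j$ be the number of its wires of length at least $j$, so that $\sum_jk_j\le2k$. Comparing all pairs of words takes $O(\sum_jk_j^2)=O(k^2)$ time.

For fixed $j$, at most $k_j$ sums (1) are needed, and they involve at most $k_j$ wires. Set the coefficients with $c(\gamma(w),\gamma)<j$ to zero. All these sums are then given by one product of a $k\times k_j$ matrix and a $k_j\times k_j$ matrix. The total cost is $O(\sum_jk\,k_j^{\omega-1})=O(k^\omega)$. ∎

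### 4.2 One round of WiredStrings

A network need not have a large scattered set that is easy to decompose. We create one by turning links into nodes.

**Definition 8 (Derived network).** Subdivide every link $\{P,P'\}$ by a new node. This node is a copy of $P$ with two trivial flags, one linked to $P$ and the other to $P'$. The old nodes are now scattered and have no loops. Contract them, using bases adapted to both sides as wires. The result is the *derived network* $\mathcal N'$.

A decomposition of $\mathcal N'$ gives one of $\mathcal N$: apply Theorem 2 and delete the vectors at the subdividing nodes.

Call a network *simple* if each node has at most one loop, and each loop joins opposite sides.

**Proposition 5.** *The network $\mathcal N'$ is simple, and its size and width are at most those of $\mathcal N$. If $\mathcal N$ is simple, then a scattered set holding at least a fifth of the size of $\mathcal N'$ can be found in linear time.*

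*Proof.* The nodes of $\mathcal N'$ are the links of $\mathcal N$. The dimensions of all pieces of $\mathcal N$ add up to twice its size, and each link uses two pieces. This gives the bounds.

Every wire in Definition 8 has a single step $(P,Q)$. So each link of $\mathcal N'$ comes from such a step, and it joins the side facing $P$ to the side facing $Q$. It is a loop only if $\{P,Q\}$ is itself a link of $\mathcal N$. Hence $\mathcal N'$ is simple.

Now let $\mathcal N$ be simple, and weigh its links by dimension. Its loops lie at different nodes, so no step connects two of them. They form a scattered set of $\mathcal N'$. We take this set if it has at least a fifth of the weight.

Otherwise, mark one side of each node of $\mathcal N$, and select the links with both pieces on marked sides. Every step has a piece on an unmarked side, so the selected set is scattered in $\mathcal N'$. Under independent uniform marks, each link that is not a loop is selected with probability $1/4$. The expected fraction of the weight is thus at least $\frac14\cdot\frac45=\frac15$. Fix the marks one at a time without decreasing the conditional expectation. This examines each link twice. ∎

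The selected nodes may still carry loops. The next proposition, proved in Section 4.3, deals with them.

**Proposition 6.** *A simple network with one node, of dimension $k$, can be decomposed in $O(k^\omega\log 2k)$ time.*

**Algorithm** (WiredStrings). If $\mathcal N$ is empty, return the empty family. Otherwise:

1. Form $\mathcal N'$ and $\mathcal N''=(\mathcal N')'$.
2. Choose a scattered set $S$ of $\mathcal N''$ by Proposition 5.
3. Decompose each node of $S$ by Proposition 6, and freeze the strings as wires.
4. Decompose $\mathcal N''/S$ recursively.
5. Extend the result to $\mathcal N''$, then to $\mathcal N'$, and then to $\mathcal N$.

**Theorem 7.** *A network of size $n$ and width $D$ can be decomposed deterministically in $O(nD^{\omega-1}\log 2D)$ time. In the same time, a module over a string algebra, of total dimension $n$ and with spaces of dimension at most $D$, can be split into string and band modules with explicit bases.*

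*Proof.* Both $\mathcal N'$ and $\mathcal N''$ are simple, so steps 2 and 3 apply. Correctness follows from Theorem 2.

The width never grows, and the subdivided networks have size at most $2n$. By Propositions 4 and 6, the work outside step 4 is $O(nD^{\omega-1}\log 2D)$. The recursive call has size at most $4n/5$, so the costs form a geometric series.

For a module, the network of Proposition 1 is built in $O(nD^{\omega-1})$ time. ∎

**Remark 4.** For the quiver with two parallel arrows, Theorem 7 finds transformations that bring a pencil to its singular Kronecker blocks, its Jordan blocks at $0$ and $\infty$, and one block $(I,T)$ with $T$ invertible. Remark 2 completes the canonical form.

For a single arrow, a decomposition contains a basis of the kernel. Computing kernel bases has the same exponent as matrix multiplication [22], so the exponent in Theorem 7 is optimal.

### 4.3 Algorithm details

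It remains to prove Proposition 6. We begin with a loop alone, which is a *linear relation* $C\subseteq V\oplus V$. A morphism of relations is a linear map that sends pairs to pairs. For a subspace $U$, write
$$C^{-1}U=\{x:(x,y)\in C\text{ for some }y\in U\},$$
and define $CU$ symmetrically.

A relation is *regular* if it is the graph of an automorphism. A *chain* has a basis $x_1,\dots,x_\ell$, and its relation is spanned by the pairs $(x_j,x_{j+1})$, possibly $(0,x_1)$, and possibly $(x_\ell,0)$. Its *type* consists of $\ell$ and these two choices. Kronecker's theorem [23], applied to the two projections $C\to V$, says that every relation is a direct sum of chains and a regular relation. The summands are unique up to isomorphism.

We find such a sum by combining the Wong sequences (see [24]) with repeated squaring as in [25].

**Proposition 8.** *If $\dim V=k$, a splitting of $C$ into chains and a regular relation can be computed in $O(k^\omega\log 2k)$ time.*

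*Proof.* Let $N$ be the least power of two with $N\ge k$. Put $K_j=C^{-j}0$ and $L_j=C^{-j}V$. Then
$$0=K_0\subseteq\dots\subseteq K_N\subseteq L_N\subseteq\dots\subseteq L_0=V. \tag{3}$$

**Computing (3).** A whole flag can be pulled back through a relation $B$ in $O(k^\omega)$ time. Take a basis of $B$ adapted to the preimage of the flag under the second projection, listed from bottom to top. Greedily keep the pairs whose first components are independent. For each member $U$ of the flag, the kept pairs with second component in $U$ give a basis of $B^{-1}U$.

Suppose the terms of (3) with indices at most $h$ are known. Pulling them back through $C^h$ gives the terms with indices from $h$ to $2h$. We compute $C^{2h}$ by composing $C^h$ with itself. So (3) takes $O(k^\omega\log 2k)$ time.

Pull (3) back once more through $C$. The kept pairs define a linear map $A$ on $L_1$, which we extend arbitrarily to $V$. It satisfies
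$$(x,Ax)\in C\ \text{ for }x\in L_1,\qquad AK_j\subseteq K_{j-1},\qquad AL_j\subseteq L_{j-1}\quad(1\le j\le N). \tag{4}$$

**Detecting the summands.** Let $\tau$ be a type of length $\ell\le k$. Let $(E^+,E^-)$ be $(C0,0)$ if $\tau$ includes $(0,x_1)$, and $(V,CV)$ otherwise. Let $(G^+,G^-)$ be $(K_\ell,K_{\ell-1})$ if $\tau$ includes $(x_\ell,0)$, and $(L_{\ell-1},L_\ell)$ otherwise. Define additive functors on relations by
$$\Phi_\tau=\frac{E^+\cap G^+}{(E^-\cap G^+)+(E^+\cap G^-)},\qquad \Phi_\circ=L_N/K_N .$$

In a chain, all these subspaces are spanned by basis vectors. Only $x_1$ contributes to $C0$ or to $V/CV$. If the chain includes $(x_\ell,0)$, then $K_j$ is spanned by the last $j$ vectors and $L_j$ is everything. Otherwise $K_j=0$ and $L_j$ omits the last $j$ vectors.

Hence $\Phi_\tau$ has dimension one on a chain of type $\tau$, where it is spanned by $x_1$. It vanishes on other chains and on regular relations. The functor $\Phi_\circ$ vanishes on chains of length at most $k$, and it returns the whole space of a regular relation.

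We will use the following criterion: *an endomorphism $g$ of a relation of dimension at most $k$ is invertible if all $\Phi_\tau(g)$ and $\Phi_\circ(g)$ are.* Indeed, by Fitting's lemma the relation is the sum of a part on which $g$ is invertible and a part on which it is nilpotent. All the functors vanish on the second part, so that part is zero.

**The chains.** Compute a basis adapted to both (3) and $0\subseteq C0\subseteq CV\subseteq V$. It contains representatives of a basis of each $\Phi_\tau$. For each such representative $x$, form
$$x,\ Ax,\ \dots,\ A^{\ell-1}x .$$
By (4), this sequence defines a morphism from the chain of type $\tau$ to $C$. Together these give a morphism $f:Z\to C$, where $Z$ is isomorphic to the sum of the chains of $C$, and every $\Phi_\tau(f)$ is bijective.

The sequences have total length at most $k$. We compute them together, doubling their lengths by multiplying with $A,A^2,A^4,\dots$ in turn. This takes $O(k^\omega\log 2k)$ time.

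Follow $f$ by the projection onto the chains in any Kronecker splitting. By the criterion, the composite is an isomorphism. So $f$ embeds $Z$ as a direct summand, and any complement is regular.

**The regular part.** Run the same procedure on the dual relation
$$C^*=\{(\xi,\eta)\in V^*\oplus V^*:\xi(x)=\eta(y)\text{ for all }(x,y)\in C\}.$$
Duality is an involution that preserves direct sums and regular relations, and hence also chains. So the annihilator $R\subseteq V$ of the summand found in $V^*$ is a regular summand of $C$, with a sum of chains as complement.

Thus $Z\oplus R$ is isomorphic to $C$. The morphism $Z\oplus R\to C$ given by $f$ and the inclusion is bijective under every $\Phi_\tau$ and under $\Phi_\circ$. By the criterion, it is an isomorphism. The automorphism of $R$ is read from $C\cap(R\oplus R)$. ∎

*Proof of Proposition 6.* If the node $V$ has no loop, take a basis adapted to both sides. Otherwise, let the loop be $\phi:Q\to P$, and call the sides of $P$ and $Q$ left and right.

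Coarsen the flags of $V$ to $0\subseteq P^-\subseteq P^+\subseteq V$ and $0\subseteq Q^-\subseteq Q^+\subseteq V$. Add two left nodes $P^-$ and $V/P^+$, and two right nodes $Q^-$ and $V/Q^+$. Each added node has a trivial flag on one side, linked to the corresponding coarse piece of $V$. On its other side it has the flag induced by the original one, with all pieces free. A decomposition of this network gives one of the original node by deleting the vectors at the added nodes.

Apply Proposition 8 to
$$C=\{(x,y)\in Q^+\oplus P^+:\phi[x]_Q=[y]_P\}.$$
We have $C^{-1}0=Q^-$, $C^{-1}V=Q^+$, $C0=P^-$, and $CV=P^+$. So the chains are strings of the coarsened node, the regular part is a band of length one, and together they decompose that node.

Contract it. Each wire has one left and one right end, so all new links join a left node to a right node. The left nodes are now scattered and have no loops, and we contract them too. Each of their wires has only one boundary end, so no links remain. Decompose the right nodes and extend twice by Theorem 2. By Proposition 4, these steps add $O(k^\omega)$ time. ∎

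### 4.4 Adaptation to circle-valued maps

Let $K$ be a complex of fixed dimension with $n$ simplices. Let $f:|K|\to\mathbb R/\mathbb Z$ be linear on each simplex, with no simplex covering the circle. We may assume that $0$ is not a vertex value.

Cut $K$ along $f^{-1}(0)$ and triangulate the resulting cells without further vertices. This gives a complex $X$ with $O(n)$ simplices and a map to $[0,1]$. Write $X_I$ for the preimage of $I$. Choose $0=s_0<\dots<s_m=1$ with exactly one vertex value of $f$ between consecutive terms. For homology $H$ in any degree, consider
$$H(X_{s_0})\to H(X_{[s_0,s_1]})\leftarrow H(X_{s_1})\to\cdots\leftarrow H(X_{s_m}). \tag{5}$$
Identifying the two ends gives the cyclic module of [3]. Its strings are the bars of $f$, and the Jordan blocks of its monodromy are the Jordan cells.

This module can have total dimension of order $n^2$, so we do not construct it. Instead, we compute its contraction directly.

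**Theorem 9.** *The barcode of $f$ and a monodromy matrix in every degree can be computed in $O(n^\omega\log n)$ time.*

*Proof.* Close (5) by an extra copy $V$ of $H(X_0)$, with identity arrows to both ends. This does not change the bars or the monodromy. In the network of Proposition 1, let $S$ contain all nodes except $V$. The wires are the interval summands of (5).

Let $C_i\subseteq H(X_0)\oplus H(X_{s_i})$ be the relation obtained by composing the arrows of (5). Put $A_i=C_i^{-1}0$, and let $B_i$ be the domain of $C_i$. Among the wires starting at $H(X_0)$, those ending at $H(X_{s_{i-1}})$ give a basis of $A_i/A_{i-1}$. Those ending at $H(X_{[s_{i-1},s_i]})$ give a basis of $B_{i-1}/B_i$. Those crossing all of (5) give a basis of $B_m/A_m$.

In the order $\prec$, stopping at a fiber is smaller than continuing, since a kernel is a bottom piece. Stopping at a slab is larger than continuing, since an image is a bottom piece. So one side of the only node of $\mathcal N/S$ is
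$$A_0\subseteq\dots\subseteq A_m\subseteq B_m\subseteq\dots\subseteq B_0 . \tag{6}$$
The other side is defined symmetrically from $X_1$. The only link is the isomorphism between the two middle pieces induced by $C_m$. (The relation $C_m$ is also used in [26] to describe Jordan cells.)

By induction on $i$ and the Mayer–Vietoris sequence, $C_i$ consists of the pairs with equal images in $H(X_{[0,s_i]})$. Together with excision, this gives
$$A_i=\ker\big(H(X_0)\to H(X_{[0,s_i]})\big),\qquad B_i=\ker\big(H(X_0)\to H(X,X_{[s_i,1]})\big).$$
These are the kernels along the extended persistence sequence of $X$, which comes from a filtration of size $O(n)$ [27]. Its barcode and representative cycles take $O(n^\omega)$ time [2]. The cycles of the bars alive at $X_0$, sorted by death, form a basis adapted to (6). The other side is found in the same way, and $C_m$ takes a constant number of eliminations. We have thus built $\mathcal N/S$ in $O(n^\omega)$ time.

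Decompose it by Proposition 6 and use Theorem 2 to interpret the result. A string with $\ell$ vectors extends to a bar that crosses the cut $\ell$ times. Its two free pieces name the endpoints of the bar and their types. The band, if there is one, gives the monodromy. No bundle needs to be evaluated.

The remaining bars are the intervals of (5) that touch neither end. They are read from the extended persistence barcode [28]. ∎

### 4.5 Adaptation to knot Floer complexes

Let $\mathcal R=\mathbb F[\mathsf U,\mathsf V]/(\mathsf{UV})$, where $\mathsf U$ and $\mathsf V$ have bidegrees $(-2,0)$ and $(0,-2)$. Let $E$ be a free bigraded $\mathcal R$-module of rank $n$. Let $\partial$ be a differential of bidegree $(-1,-1)$ that vanishes modulo $(\mathsf U,\mathsf V)$. Write $\partial=\partial_{\mathsf U}+\partial_{\mathsf V}$ for its components in $\mathsf UE$ and $\mathsf VE$.

In a *string and band basis* of $E$, neighbors are joined alternately by equations $\partial_{\mathsf U}x=\mathsf U^ky$ and $\partial_{\mathsf V}x=\mathsf V^ky$, in either direction and with varying $k$. Each band has a monodromy at one place, and $\partial$ has no other terms. Such bases underlie the descriptions by curves and local systems in [7, 8].

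**Theorem 10.** *A homogeneous string and band basis of $E$ can be computed in $O(n^\omega\log n)$ time.*

*Proof.* The quotient $E/\mathsf VE$ is a graded complex over $\mathbb F[\mathsf U]$. Ordinary persistence [2] gives, in $O(n^\omega)$ time, a homogeneous basis $a_i,b_i,c_j$ with $\partial a_i=\mathsf U^{k_i}b_i$ and $\partial b_i=\partial c_j=0$.

Take the homogeneous components of $\bar E=E/(\mathsf U,\mathsf V)E$ as nodes. On one side, list the $\bar b_i$ by increasing $k_i$, then the $\bar c_j$, and then the $\bar a_i$ by decreasing $k_i$. Vectors with the same letter and exponent form a piece. The links are $\bar a_i\mapsto\bar b_i$. Define the other side from $E/\mathsf UE$, and decompose this network by Theorem 7.

Suppose $x$ passes to $y$ through a link of exponent $k$ on the first side. Then
$$x=\sum_{k_i\ge k}\lambda_i\bar a_i+\bar z,\qquad y=\sum_{k_i\le k}\mu_i\bar b_i,$$
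where $z$ is an $\mathbb F$-combination of the $b_i$ and $c_j$, and $\lambda_i=\mu_i$ when $k_i=k$. As in (2), we combine the two ends:
$$\tilde x=\sum_{k_i\ge k}\lambda_ia_i+z+\sum_{k_i<k}\mu_i\mathsf U^{k-k_i}a_i,\qquad
\tilde y=\sum_{k_i\le k}\mu_ib_i+\sum_{k_i>k}\lambda_i\mathsf U^{k_i-k}b_i .$$
These are homogeneous lifts to $E/\mathsf VE$, with $\partial\tilde x=\mathsf U^k\tilde y$ and $\partial\tilde y=0$. A vector in a free piece lifts to a cycle. At a closing link, we lift $X_1T$ and multiply by $T^{-1}$.

Do the same on the other side. The two lifts of a vector agree in $\bar E$, so they come from a unique element of $E$. These elements form a basis by the graded Nakayama lemma. They satisfy the required equations because $\partial_{\mathsf U}x$ and $\mathsf U^ky$ depend only on $x$ and $y$ modulo $\mathsf V$, and symmetrically. All lifts together take a constant number of matrix products. ∎

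## 5 Conclusion

We have shown that splitting a module over a string algebra into strings and bands has the same exponent as matrix multiplication. The same upper bound holds for circle-valued persistence. The gain comes from freezing the summands of a region as wires, so that later changes are recorded only in bundles at its boundary.

The logarithmic factor arises only in Proposition 8, and we do not know how to remove it. It also remains open whether the method extends to bunches of semichains [13], which would cover skew-gentle algebras and the four subspace problem.
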